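# A short proof that smooth valuations on convex functions are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knoerr proved that every continuous, dually epi-translation invariant valuation on convex functions is a limit of valuations obtained by integrating a differential form over the differential cycle. We give a short proof of this theorem, including its refinements on supports and symmetry. After mollification, the second variation of a valuation is a formally self-adjoint differential operator. One family of test functions shows that this operator has order at most two. An integration by parts then gives an explicit differential form.

## 1. Introduction

### The theorem

Let $\mathcal C$ be the space of convex functions $\mathbb R^n\to\mathbb R$, with the topology of locally uniform convergence. For $0\le k\le n$, let $\mathrm{VConv}_k$ be the space of continuous maps $\mu:\mathcal C\to\mathbb R$ such that

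- $\mu(f\vee g)+\mu(f\wedge g)=\mu(f)+\mu(g)$ whenever $f,g,f\wedge g\in\mathcal C$;
- $\mu(f+\ell)=\mu(f)$ for every affine function $\ell$;
- $\mu(tf)=t^k\mu(f)$ for $t\ge0$.

This space carries the topology of uniform convergence on compact subsets of $\mathcal C$. We say that $\mu$ is *supported in* a closed set $A$ if $\mu(f)=\mu(g)$ whenever $f=g$ near $A$.

On $T^*\mathbb R^n$, with coordinates $(x,y)$, put $dx=dx_1\wedge\dots\wedge dx_n$ and $\omega=\sum dx_i\wedge dy_i$. Fu's *differential cycle* of $f\in\mathcal C$ is the unique locally integral $n$-current $D(f)$ with the following properties [F, Theorem 2.0 and Proposition 3.1]:

1. $\partial D(f)=0$ and $D(f)\llcorner\,\omega=0$.
2. The part of its support lying over any compact subset of $\mathbb R^n$ is compact.
3. $D(f)[\phi\,dx]=\int\phi(x,\nabla f(x))\,dx$ for all $\phi\in C_c^\infty(T^*\mathbb R^n)$.

For smooth $f$ we have $D(f)[\tau]=\int\gamma_f^*\tau$, where $\gamma_f(x)=(x,\nabla f(x))$.

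Following [K2], call $\mu\in\mathrm{VConv}_k$ *smooth* if $\mu(f)=D(f)[\tau]$ for all $f\in\mathcal C$, where $\tau$ is a smooth $n$-form that vanishes for $x$ outside a compact set.

For $\rho\in C_c^\infty(\mathbb R^n)$ define
$$\mu_\rho(f)=\int\rho(z)\,\mu\big(f(\cdot+z)\big)\,dz .$$
The map $(z,f)\mapsto\mu(f(\cdot+z))$ is continuous, so $\mu_\rho\in\mathrm{VConv}_k$.

**Theorem.** *Let $\mu\in\mathrm{VConv}_k$.*

*(a) The valuation $\mu_\rho$ is smooth for every $\rho\in C_c^\infty(\mathbb R^n)$.*

*(b) There is a sequence of smooth valuations $\mu_j\in\mathrm{VConv}_k$ converging to $\mu$. If $\mu$ is supported in a compact set $A$, the $\mu_j$ can be taken supported in any given compact neighbourhood of $A$. If $\mu$ is invariant under a compact group $G\subset\mathrm{GL}(n,\mathbb R)$, they can also be taken $G$-invariant.*

*Proof that (a) implies (b).* Take $\mu_j=\mu_{\rho_j}$, where $\rho_j\ge0$, $\int\rho_j=1$, and the supports shrink to $0$. If $\mathcal K\subset\mathcal C$ is compact, then $\mu(f(\cdot+z))$ is uniformly continuous on $\{|z|\le1\}\times\mathcal K$. Hence $\mu_j\to\mu$ uniformly on $\mathcal K$. By its definition, $\mu_j$ is supported in $A+\operatorname{supp}\rho_j$, and it is $G$-invariant if $\mu$ and $\rho_j$ are. We can make $\rho_j$ invariant by averaging over $G$. ∎

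### Earlier proofs

Part (b) is the main theorem of Knoerr's paper [K2, Theorem 1], together with its refinements in Section 6 there. I know of two earlier proofs.

The original proof [K2] passes to valuations on convex bodies in $\mathbb R^{n+1}$. There it applies Alesker's representation of $\mathrm{GL}$-smooth valuations by differential forms [A3], which rests on the irreducibility theorem [A2] and the Casselman–Wallach theorem. It returns to functions using the Bernig–Bröcker kernel theorem [BB] and a symplectic Rumin operator.

The second proof, also by Knoerr [K3], avoids the irreducibility theorem. It shows that every valuation depending smoothly on translations is given by a differential form, which implies (a). It studies the Fourier–Laplace transform of a distribution attached to the valuation. Its ingredients are:

- the classification of valuations of top degree;
- highest weight theory for $\mathrm{GL}(n,\mathbb C)$;
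- a Gröbner basis division algorithm for entire functions, with estimates;
- the Paley–Wiener–Schwartz theorem;
- a classification of Monge–Ampère operators.

That result is the input to the new proof of the irreducibility theorem by Hofstätter and Knoerr [HK]. The method is adapted to local functionals in [K4].

### What is new

The contribution here is the proof of (a) in Sections 2–5, which needs none of the machinery above. The key step is the order bound in Lemma 2. The resulting form is given explicitly by (10). Section 6, which is not needed for the Theorem, shows that the argument also yields the stronger representation theorem of [K3].

Several ideas are borrowed, and the versions we need are proved below. Lemma 1 is essentially [K1, Theorem 2], which follows Goodey and Weil [GW] and Alesker [A1]. Mollification by translations is used in [K3]. Self-adjointness is the Helmholtz condition of the calculus of variations, and its use to constrain the highest derivatives is classical (see [AD]). Lemma 4 is an explicit version of the description of rank-one affine functions by minors (see [BCO]). The limit argument in Section 5 is Fu's [F].

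### Results we quote

Besides calculus, basic convex analysis and the definition of $D(f)$, we use three standard results.

**Polarization** ([CLM, Theorem 23]; see also [K1]). This is a consequence of McMullen's classical polynomiality theorem. For $\mu\in\mathrm{VConv}_k$ with $k\ge1$, there is a symmetric map $M:\mathcal C^k\to\mathbb R$, additive and positively homogeneous in each argument, with $M(f,\dots,f)=\mu(f)$.

**Distributions** ([H, Section 5.2 and Theorem 2.3.5]). By the kernel theorem, a continuous $k$-linear form on $C_c^\infty(\mathbb R^n)$ equals $T(u_1\otimes\dots\otimes u_k)$ for a unique distribution $T$ on $(\mathbb R^n)^k$. A compactly supported distribution in variables $(x,z)$ with support in $\{z=0\}$ is a finite sum $\Phi\mapsto\sum_\alpha T_\alpha(\partial_z^\alpha\Phi|_{z=0})$, where the $T_\alpha$ are compactly supported distributions.

**Federer–Fleming compactness** ([S, Theorem 27.3]). A sequence of locally integral cycles with locally uniformly bounded mass has a subsequence converging weakly to a locally integral cycle.

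## 2. A differential expression for the valuation

If $k=0$, then $\mu_\rho$ is a constant. It is represented by $\phi(x)\,dx$ for any test function $\phi$ with that integral. From now on let $k\ge1$.

The polarization is given by
$$M(f_1,\dots,f_k)=\frac1{k!}\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\mu\Big(\sum_{i\in I}f_i\Big).$$
So $M$ is continuous and vanishes when an argument is affine. Continuity at $0$ and homogeneity give a constant $C$ and a ball $B_R=\{|x|\le R\}$ such that
$$|M(f_1,\dots,f_k)|\le C\prod_i\sup_{B_R}|f_i|\qquad(f_i\in\mathcal C).\tag{1}$$

Extend $M$ multilinearly to differences of convex functions. Let $\mathcal E$ be the space of smooth functions with bounded Hessian, and put $q(x)=|x|^2/2$. Each $u\in\mathcal E$ is such a difference, namely
$$u=(u+cq)-cq,\qquad c=\sup\|D^2u\|.\tag{2}$$

**Lemma 1.** *There are finitely many compactly supported distributions $T_\alpha$ on $\mathbb R^n$, indexed by tuples of multi-indices $\alpha=(\alpha_2,\dots,\alpha_k)$, such that*
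$$M(u_1,\dots,u_k)=\sum_\alpha T_\alpha\big(u_1\,\partial^{\alpha_2}u_2\cdots\partial^{\alpha_k}u_k\big)\qquad(u_i\in\mathcal E).\tag{3}$$

*Proof.* Suppose $u\in\mathcal E$ vanishes on $B_{R+1}$, and let $h=\max(|x|^2-R^2,0)$. For large $c$, both $u+ch$ and $ch$ are convex and vanish on $B_R$. By (1), $M(u,\cdot,\dots,\cdot)=0$.

Thus $M(u_1,\dots,u_k)=M(\chi u_1,\dots,\chi u_k)$ for a test function $\chi$ equal to $1$ on $B_{R+1}$. Applying (1) and (2) gives
$$|M(u_1,\dots,u_k)|\le C'\prod_i\|\chi u_i\|_{C^2}.\tag{4}$$
By the kernel theorem, $M(u_1,\dots,u_k)=T(u_1\otimes\dots\otimes u_k)$ on $\mathcal E^k$ for a compactly supported distribution $T$. This settles the case $k=1$.

Let $k\ge2$. Take test functions $u,v\ge0$ with disjoint supports, and let $w\in\mathcal E$. Put $f=w+cq$, with $c$ so large that $f+su+tv$ is convex for all $s,t\in[0,1]$. The maximum of $f+su$ and $f+tv$ is $f+su+tv$, and their minimum is $f$. Hence
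$$\mu(f+su+tv)+\mu(f)=\mu(f+su)+\mu(f+tv).$$
The coefficient of $st$ gives $M(u,v,f,\dots,f)=0$. This expression is a polynomial in $c$, so it also vanishes at $c=0$. Polarizing in $w$ gives $M(u,v,w_3,\dots,w_k)=0$ for all $w_i\in\mathcal E$.

The condition $u,v\ge0$ can be dropped, since a test function on an open set is a difference of nonnegative test functions on that set. As $M$ is symmetric and tensor products span a dense space of test functions on any product of open sets, $T$ is supported on the diagonal. The structure theorem quoted above, in the coordinates $x=x_1$ and $z_j=x_j-x_1$, now gives (3). ∎

Let $\nu=\mu_\rho$, with polarization $N$. For every smooth $g$,
$$\int\rho(z)\,T_\alpha\big(g(\cdot+z)\big)\,dz=\int (T_\alpha*\rho)\,g\,dx .$$
Averaging (3) over translations therefore gives
$$N(u_1,\dots,u_k)=\int u_1\,E(u_2,\dots,u_k)\,dx,\qquad E(u_2,\dots,u_k)=\sum_\alpha a_\alpha\prod_{j=2}^k\partial^{\alpha_j}u_j,\tag{5}$$
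with $a_\alpha=T_\alpha*\rho\in C_c^\infty(\mathbb R^n)$. Since $N$ is symmetric, so is $E$. Also, $N$ satisfies an estimate of the form (1).

From here on we use only that $\nu\in\mathrm{VConv}_k$ satisfies (5) with $a_\alpha\in C_c^\infty(\mathbb R^n)$.

## 3. The expression has order two

In this section $k\ge2$. Fix $w=(w_3,\dots,w_k)\in\mathcal E^{k-2}$ and consider the linear differential operator $Lv=E(v,w)$. It has real coefficients. It is formally self-adjoint, because $\int u\,Lv=N(u,v,w)$ is symmetric in $u$ and $v$.

**Lemma 2.** *We have $L=\sum_{i,j}a_{ij}\partial_i\partial_j$, where $a_{ij}=a_{ji}$ and $\sum_i\partial_ia_{ij}=0$ for every $j$.*

*Proof.* Suppose $L\neq0$, and let $m$ be its order. Taking the adjoint multiplies the principal symbol by $(-1)^m$, so $m$ is even. Assume that $m\ge4$.

After a rigid motion, the coefficient $b$ of $\partial_1^m$ satisfies $b(0)\ne0$. Choose a test function $\phi$ with $\phi(0)=1$, supported in a ball on which $b$ has no zero. Choose also $0\ne\psi\in C_c^\infty((-1,1))$. For $0<\varepsilon\le1$ set
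$$u_\varepsilon(x)=\varepsilon\,\phi(x)\,\psi(x_1/\varepsilon),\qquad h_\varepsilon(x)=\sqrt{x_1^2+\varepsilon^2}+q(x).$$
The function $u_\varepsilon$ is supported in the slab $|x_1|\le\varepsilon$. On this slab,
$$D^2u_\varepsilon=\varepsilon^{-1}\phi\,\psi''(x_1/\varepsilon)\,e_1e_1^T+O(1),\qquad D^2h_\varepsilon\ge(3\varepsilon)^{-1}e_1e_1^T+I .$$
Hence $u_\varepsilon+ch_\varepsilon$ is convex for some $c>0$ independent of $\varepsilon$. So $u_\varepsilon=(u_\varepsilon+ch_\varepsilon)-ch_\varepsilon$ is a difference of convex functions that are locally bounded, uniformly in $\varepsilon$. The estimate (1) for $N$ gives
$$\int u_\varepsilon\,Lu_\varepsilon\,dx=N(u_\varepsilon,u_\varepsilon,w)=O(1).$$

On the other hand, $Lu_\varepsilon=\varepsilon^{1-m}\big(b\,\phi\,\psi^{(m)}(x_1/\varepsilon)+O(\varepsilon)\big)$ uniformly in $x$. Substituting $x_1=\varepsilon t$ and integrating by parts in $t$, we get
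$$\lim_{\varepsilon\to0}\ \varepsilon^{m-3}\int u_\varepsilon\,Lu_\varepsilon\,dx=(-1)^{m/2}\int_{\mathbb R}\big(\psi^{(m/2)}\big)^2\,dt\int_{\{x_1=0\}}b\,\phi^2\ \ne\ 0 .$$
Since $m>3$, this is a contradiction. Therefore $m\le2$.

The operator $L$ annihilates affine functions, because $N$ does. So $L=\sum a_{ij}\partial_i\partial_j$ with $a_{ij}=a_{ji}$. The first-order part of its adjoint is $2\sum_{i,j}(\partial_ia_{ij})\partial_j$, and this must vanish. ∎

Let $\mathrm{Sym}$ be the space of real symmetric $n\times n$ matrices, and write $\xi\odot\eta=\frac12(\xi\eta^T+\eta\xi^T)$. For $A\in\mathrm{Sym}$ let $q_A(x)=\frac12\langle Ax,x\rangle$. Define a symmetric $(k-1)$-linear form on $\mathrm{Sym}$ by
$$P_x(A_2,\dots,A_k)=E(q_{A_2},\dots,q_{A_k})(x).$$
It is smooth and compactly supported in $x$.

By Lemma 2 and symmetry, $E(u_2,\dots,u_k)(x)$ depends on each $u_j$ only through $D^2u_j(x)$. Hence
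$$E(u_2,\dots,u_k)(x)=P_x\big(D^2u_2(x),\dots,D^2u_k(x)\big).\tag{6}$$
In particular, $a_{ij}=P_x(e_i\odot e_j,D^2w_3,\dots,D^2w_k)$. The divergence condition of Lemma 2 becomes
$$\sum_i\frac{\partial}{\partial x_i}\Big[P_x\big(e_i\odot\xi,\,D^2w_3(x),\dots,D^2w_k(x)\big)\Big]=0\qquad(\xi\in\mathbb R^n).\tag{7}$$

**Lemma 3.** *For $f\in\mathcal C\cap\mathcal E$,*
$$\nu(f)=-\int P_x\big(\nabla f\odot\nabla f,\,D^2f,\dots,D^2f\big)\,dx .$$
*If $k\ge3$, then $P_x(\xi\odot\xi,\,\xi\odot\xi,\,\cdot,\dots,\cdot)=0$ for all $x$ and $\xi$.*

*Proof.* Take $w=(f,\dots,f)$. Since $\sum_i\partial_ia_{ij}=0$, integration by parts gives
$$\nu(f)=\int f\sum a_{ij}\,\partial_i\partial_jf=-\int\sum a_{ij}\,\partial_if\,\partial_jf .$$
This is the first claim.

For the second, fix $x_0$. In (7), let $w_4,\dots,w_k$ be quadratic forms, and let $w_3$ equal $\langle\xi,x-x_0\rangle^3/6$ near $x_0$. There $D^2w_3=\langle\xi,x-x_0\rangle\,\xi\odot\xi$, which vanishes at $x_0$. So at $x_0$ only the terms in which the derivative falls on $D^2w_3$ survive. Their sum is $P_{x_0}(\xi\odot\xi,\xi\odot\xi,D^2w_4,\dots,D^2w_k)$. ∎

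## 4. The differential form

Let $S_{ij}=dy_j\wedge\iota_{\partial/\partial x_i}$. This is the derivation of the algebra of forms that substitutes $dy_j$ for $dx_i$. For $r\ge0$ put $c_r=\sum_\sigma2^{z(\sigma)-r}>0$, where $\sigma$ runs over the permutations of $\{1,\dots,r\}$ and $z(\sigma)$ is the number of cycles. For a symmetric $r$-linear form $Q$ on $\mathrm{Sym}$, define the $n$-form
$$\Theta[Q]=\frac1{c_r}\sum_{i,j\in\{1,\dots,n\}^r}Q(e_{i_1}\odot e_{j_1},\dots,e_{i_r}\odot e_{j_r})\;S_{i_1j_1}\cdots S_{i_rj_r}\,dx .$$
For $r=0$ this means $\Theta[Q]=Q\,dx$.

**Lemma 4.** *Suppose that $r\le1$, or that $Q(\xi\odot\xi,\xi\odot\xi,\cdot,\dots,\cdot)=0$ for all $\xi$. Then $\gamma_f^*\Theta[Q]=Q(D^2f,\dots,D^2f)\,dx$ for every smooth $f$.*

*Proof.* We first show that, for any vectors $\xi_1,\dots,\xi_r$,
$$\sum_\sigma\operatorname{sgn}(\sigma)\,Q(\xi_1\odot\xi_{\sigma(1)},\dots,\xi_r\odot\xi_{\sigma(r)})=c_r\,Q(\xi_1\odot\xi_1,\dots,\xi_r\odot\xi_r).\tag{8}$$
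This is trivial for $r\le1$. For $r\ge2$, replace $\xi$ by $\xi+s\eta+t\zeta$ in the hypothesis and take the coefficient of $st$. The result is
$$Q(\eta\odot\xi,\ \xi\odot\zeta,\dots)=-\tfrac12\,Q(\eta\odot\zeta,\ \xi\odot\xi,\dots).\tag{9}$$

Denote the signed terms on the left of (8) by $t_\sigma$. If $\sigma(a)=b\ne a$, apply (9) to the slots $a$ and $b$, with $\xi=\xi_b$. This gives $t_\sigma=\frac12t_{\sigma'}$ for $\sigma'=\sigma\circ(a\,b)$. The permutation $\sigma'$ arises by removing $b$ from its cycle and making it a fixed point, so it has one more cycle than $\sigma$. By induction $t_\sigma=2^{z(\sigma)-r}t_{\mathrm{id}}$, which proves (8).

Now fix $x$ and put $A=D^2f(x)$. At $x$,
$$\gamma_f^*(S_{i_1j_1}\cdots S_{i_rj_r}dx)=\det\big(A_{j_ai_b}\big)_{a,b=1}^r\,dx .$$
Expand the determinant and sum over $j$. The coefficient of $dx$ in $\gamma_f^*\Theta[Q]$ is then
$$\frac1{c_r}\sum_i\sum_\sigma\operatorname{sgn}(\sigma)\,Q\big(e_{i_1}\odot Ae_{i_{\sigma(1)}},\dots,e_{i_r}\odot Ae_{i_{\sigma(r)}}\big).$$
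Each index $i_a$ occurs exactly twice, so the sum over it is a trace. We may therefore replace $(e_i)$ by an orthonormal basis $(v_i)$ with $Av_i=\lambda_iv_i$. By (8), the expression becomes
$$\sum_i\lambda_{i_1}\cdots\lambda_{i_r}\,Q(v_{i_1}\odot v_{i_1},\dots,v_{i_r}\odot v_{i_r})=Q(A,\dots,A).\qquad∎$$

For $k\ge2$ define
$$\boxed{\ \tau_{(x,y)}=-\,\Theta\big[P_x(y\odot y,\,\cdot,\dots,\cdot)\big]\ }\tag{10}$$
This is a smooth $n$-form that vanishes for $x$ outside a compact set. By Lemma 3, we can apply Lemma 4 at each point with $r=k-2$. The two lemmas give
$$\nu(f)=\int\gamma_f^*\tau=D(f)[\tau]\qquad(f\in\mathcal C\cap\mathcal E).\tag{11}$$

For $k=1$, formula (5) reads $\nu(f)=\int fa\,dx$ with $a\in C_c^\infty(\mathbb R^n)$. Since $\int a=\nu(1)=0$, we have $a\,dx=d\beta$ for a compactly supported smooth $(n-1)$-form $\beta$. Then $\nu(f)=-\int df\wedge\beta$. So (11) holds with $\tau=-\sum_iy_i\,dx_i\wedge\beta$.

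## 5. End of the proof

It remains to extend (11) to an arbitrary $f\in\mathcal C$. Choose $f_j\in\mathcal C\cap\mathcal E$ converging to $f$, for example by mollifying maxima of finitely many affine minorants of $f$.

By convexity, on each ball $B_R$ we have $|\nabla f_j|\le\Lambda$ for some $\Lambda=\Lambda(R)$, and $\nabla f_j\to\nabla f$ wherever $f$ is differentiable. The map $x\mapsto x+\nabla f_j(x)$ is injective and sends $B_R$ into $B_{R+\Lambda}$. So the mass of $D(f_j)$ over $B_R$ is
$$\int_{B_R}\sqrt{\det\big(I+(D^2f_j)^2\big)}\ \le\ \int_{B_R}\det(I+D^2f_j)\ \le\ \operatorname{vol}B_{R+\Lambda}.$$

By Federer–Fleming compactness, a subsequence of $D(f_j)$ converges weakly to a locally integral cycle. The limit has the three properties that characterize $D(f)$. The first follows from weak convergence, the second from the gradient bound, and the third from dominated convergence. Hence the limit is $D(f)$.

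The supports of all these currents meet $\operatorname{supp}\tau$ inside one compact set. Therefore, along the subsequence,
$$D(f)[\tau]=\lim D(f_j)[\tau]=\lim\nu(f_j)=\nu(f).$$
This proves part (a), and with it the Theorem. ∎

## 6. A complement: the stronger representation theorem

Let $\Omega^{p,r}$ be the space of forms $\sum_{|J|=r}\eta_J\wedge dy_J$, where the $\eta_J$ are compactly supported smooth $p$-forms on $\mathbb R^n$. The following is the implication (1)⇒(2) of [K3, Theorem D].

**Proposition.** *Let $\nu\in\mathrm{VConv}_k$. Suppose that $z\mapsto\big[f\mapsto\nu(f(\cdot+z))\big]$ is a smooth map $\mathbb R^n\to\mathrm{VConv}_k$, as it is for $\nu=\mu_\rho$. Then $\nu=D(\cdot)[\tau]$ for some $\tau\in\Omega^{n-k,k}$.*

*Proof.* The case $k=0$ was treated in Section 2, so let $k\ge1$.

*Smoothness of the coefficients.* For any valuation in $\mathrm{VConv}_k$, the distributions in (3) are recovered from the kernel $T$ by
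$$T_\alpha(\phi)=T\Big(\phi(x_1)\prod_{j\ge2}\frac{(x_j-x_1)^{\alpha_j}}{\alpha_j!}\Big).$$
Expanding the product and using (4) gives $|T_\alpha(\phi)|\le C\|\phi\|_{C^2}$.

Now let the $T_\alpha$ belong to $\nu$. For each multi-index $\kappa$, the functional $f\mapsto\partial_z^\kappa|_{z=0}\,\nu(f(\cdot+z))$ lies in $\mathrm{VConv}_k$. Its distributions are $(-1)^{|\kappa|}\partial^\kappa T_\alpha$, so these obey a bound of the same kind. Thus $\xi^\kappa\widehat{T_\alpha}(\xi)=O(1+|\xi|^2)$ for every $\kappa$, and $T_\alpha\in C_c^\infty$. So $\nu$ satisfies (5), and Sections 3–5 apply.

*The form.* We use the Poincaré lemma with compact supports twice, as in [K2, Section 5.1]. Put $\theta=\Theta[P_x]$ if $k\ge2$, and $\theta=a\,dx$ if $k=1$. Then $\theta\in\Omega^{n-k+1,k-1}$. By (5), (6) and Lemmas 3 and 4, $\nu(f)=\int f\,\gamma_f^*\theta$ for $f\in\mathcal C\cap\mathcal E$. We claim that
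$$\theta=d\beta,\qquad\omega\wedge\beta=d\tau'\qquad\text{for some }\beta\in\Omega^{n-k,k-1},\ \tau'\in\Omega^{n-k,k}.$$

For $k=1$, the form $\beta$ was found in Section 4. The form $\tau'$ exists because $\int dx_l\wedge\beta=-\nu(x_l)=0$ for each $l$.

For $k\ge2$, use the commutation rules
$$[S_{ij},\,\omega\wedge]=dy_j\wedge dy_i\wedge,\qquad[S_{ij},\,dx_l\wedge]=\delta_{il}\,dy_j\wedge .$$
In $\omega\wedge\theta$ and in $d\theta=\sum_l dx_l\wedge\partial_l\theta$, move $\omega$ and $dx_l$ to the right until they annihilate $dx$. In the first case the commutator terms cancel because $e_i\odot e_j$ is symmetric in $i$ and $j$. In the second they cancel by (7), with quadratic $w_3,\dots,w_k$. So $\omega\wedge\theta=0$ and $d\theta=0$.

Closed compactly supported forms of degree $n-k+1<n$ on $\mathbb R^n$ have compactly supported primitives. Applying this to each coefficient of $dy_J$ gives $\beta$. Since $d(\omega\wedge\beta)=\omega\wedge\theta=0$, it also gives $\tau'$. This proves the claim.

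Finally, let $H(t,x)=(x,t\nabla f(x))$ on $[0,1]\times\mathbb R^n$. Then $H^*\omega=-dt\wedge df$, so $H^*(\omega\wedge\beta)=-t^{k-1}dt\wedge df\wedge\gamma_f^*\beta$. Since $\gamma_0^*\tau'=0$, Stokes' theorem gives
$$\int\gamma_f^*\tau'=\int H^*(\omega\wedge\beta)=-\frac1k\int df\wedge\gamma_f^*\beta=\frac1k\int f\,\gamma_f^*\theta=\frac{\nu(f)}k .$$
So $\tau=k\tau'$ satisfies (11), and Section 5 extends the identity to all of $\mathcal C$. ∎
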